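\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\title[Sparser than the Symmetric Orbifold]{Large $N$ Conformal Field Theories that are Sparser than the Symmetric Orbifold}
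\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that there is a family of unitary rational conformal field theories with diverging central charge whose number of light states grows at a strictly smaller exponential rate than in the symmetric orbifold. The theories are the cosets $\Spin(2N^2-2)_1/\SU(N)_{2N}$. We prove that their spectra converge, compute the limit in closed form, and find the growth $e^{\beta_H\Delta}$ with $\beta_H=4.988\ldots<2\pi$. Finally, we prove that the rate stays below $2\pi$ up to dimensions $(1-\epsilon)c/6$, and that the free energy is that of three dimensional gravity, with a Hawking--Page transition at $\beta=2\pi$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Overview}
A holographic description of gravity on AdS$_3$ requires a sequence of conformal field theories (CFT) with central charge $c\to\infty$ and few light states. Let $n(\Delta)$ be the number of states of dimension at most $\Delta$. Hartman, Keller and Stoica \cite{HKS} showed that such a sequence has the free energy of gravity precisely when it is \emph{sparse}, that is when $n(\Delta)\lesssim e^{2\pi\Delta}$ for $\Delta\lesssim c/12$. The symmetric orbifold is sparse, but only marginally so: for any seed theory its large $N$ limit has \cite{Kel}
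\be\label{eq:sym}
\log n(\Delta)\sim 2\pi\Delta\ .
\ee
Its Hagedorn temperature therefore coincides with the temperature $1/2\pi$ of the Hawking--Page transition. In a theory closer to gravity, the Hagedorn temperature should be higher.

It is thus a basic problem to construct a family with slower growth than (\ref{eq:sym}). Most of the effort has gone into permutation orbifolds \cite{HR,BKM,KM}. Since (\ref{eq:sym}) comes from the twisted sectors, Gem\"unden and Keller \cite{GK} considered orbifolds of holomorphic vertex operator algebras (VOA) by $\mathrm{GL}(N,q)$, for which all twisted sectors decouple. The untwisted sector then grows faster, with $\log n(\Delta)$ of order $\Delta^2$. Slow growth is known for supersymmetric indices \cite{BCKM}, and for modular invariant spectra that are not known to come from a CFT \cite{CLM}. Lattice orbifolds can remove all primaries below dimension four \cite{KRR,JT}. Deformations of symmetric orbifolds to strong coupling are expected to grow slowly, but their spectra cannot be computed. As far as we know, no family of CFTs has been shown to grow more slowly than (\ref{eq:sym}).

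In this article we show that the diagonal CFTs built on the coset VOAs
\be\label{eq:coset}
W=\frac{\Spin(2N^2-2)_1}{\SU(N)_{2N}}\ ,\qquad c=\frac{N^2-1}{3}\ ,
\ee
form such a family. These theories are not new. They describe the infrared limit of two dimensional QCD with an adjoint Dirac fermion. Gopakumar, Hashimoto, Klebanov, Sachdev and Schoutens \cite{GHKSS} suggested that they have a dual on AdS$_3$, and Isachenkov, Kirsch and Schomerus \cite{IKS1,IKS2} studied their partition functions at finite $N$ and their chiral primaries. Our results, which are stated in full in theorem~\ref{thm:main}, answer two questions about them.

The first concerns fixed dimensions. We prove that the spectrum converges as $N\to\infty$ and give a product formula for the limit. It satisfies
\be\label{eq:betaH}
\log n(\Delta)\sim\beta_H\Delta\ ,\qquad \beta_H=6\operatorname{arccosh}\frac{1+\sqrt3}{2}=4.9886\ldots<2\pi\ .
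\ee

The second and harder question concerns dimensions of order $c$, about which the limit spectrum says nothing. We prove that for every $\epsilon>0$ there are constants $C$ and $\beta_*<2\pi$, independent of $N$, such that
\be
n(\Delta)\le Ce^{\beta_*\Delta}\qquad\text{for } \Delta\le(1-\epsilon)\frac c6\ ,
\ee
and that at every temperature
\be
\log Z(\beta)=\frac c{12}\max\Big(\beta,\frac{4\pi^2}\beta\Big)+O(\log c)\ .
\ee
The family thus has a Hawking--Page transition, and the transition occurs strictly below the Hagedorn temperature.

In section~\ref{s:gas} we write the partition function as an integral over $N$ points on a torus. The energy of this gas is not convex. In section~\ref{s:energy}, which is the core of the proof, we nevertheless find all its minimizers on the square torus. They are two families of strips, which play the roles of thermal AdS and of the black hole. In section~\ref{s:fluct} we control the fluctuations around a strip up to a factor $1+o(1)$, and in section~\ref{s:limit} we return to the spectrum.

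Let us also say what we do not show. Our theories have both left and right movers, so the problem as posed in \cite{GK}, for holomorphic VOAs, remains open. The growth (\ref{eq:betaH}) is still exponential. We only treat the spectrum, and not the structure constants.

\subsection{An Example: The Lightest States}\label{ss:example}
The first few multiplicities can be found by hand. The following count is informal and is not used later. The numerator of (\ref{eq:coset}) consists of two real fermions in the adjoint representation $\mathfrak g$. The states made of $k$ modes of weight $1/2$ form $\Lambda^k(\mathfrak g\oplus\mathfrak g)$. A component of this representation with $k$ boxes and $k$ antiboxes is an affine primary, whose Sugawara weight tends to $k/3$. It therefore gives a coset state of weight close to $k/6$. Pairing left and right movers, a component of multiplicity $m$ gives $m^2$ states of dimension close to $k/3$.

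For $k=1$ we get $2^2=4$ states; these are the operators of dimension $1/3$ found in \cite{GHKSS}. For $k=2$ we get $2\cdot3^2+2\cdot1^2=20$. For $k=3$ we get $6^2+2\cdot4^2+4\cdot2^2=84$, to which we must add the left and right moving currents that rotate the two fermions. We thus expect
\be\label{eq:example}
e^{-\beta c/12}Z(\beta)\to1+4e^{-\beta/3}+20e^{-2\beta/3}+86e^{-\beta}+\ldots\ ,
\ee
and these are indeed the first terms of the formula in theorem~\ref{thm:main}. The difficulty is that there are exponentially many other representations at level $2N$. For each of them the coset weight is a difference of two large numbers, and we have to rule out that many of these differences are small.

\section{The Coset as a Coulomb Gas}\label{s:gas}
Throughout, $N\ge3$, and we write
\be
K=3N\ ,\qquad \beta=2\pi t\ ,\qquad \beta_H=2\pi t_H\ ,\qquad q=e^{-\beta}\ ,\qquad r=e^{-\beta/6}\ ,\qquad \T=\R/2\pi\Z\ .
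\ee
Note that $t_H<0.8$, and that $t>t_H$ is equivalent to $\cosh(2\pi t/3)>2\cosh(\pi t/3)$. Asymptotic statements refer to $N\to\infty$ at fixed $t$.

\subsection{Space of states}
Let $U$ be the even part of the superalgebra of $2N^2-2$ real free fermions, transforming in two copies of the adjoint representation of $\SU(N)$. It has four irreducible modules $U_s$, namely the even and odd parts of the Neveu--Schwarz (NS) and Ramond Fock spaces. The currents of $\SU(N)$ generate the simple affine VOA $L\subset U$ of level $2N$, and $W$ is the commutant of $L$. We decompose
\be
U_s=\bigoplus_\lambda W_{s,\lambda}\otimes L_\lambda\ ,
\ee
where $\lambda$ runs over the dominant weights of level $2N$. The label $0$ always denotes the vacuum. Spectral flow by the first fundamental coweight commutes with $W$. It generates an action $J$ of $\Z_N$ on the pairs $(s,\lambda)$ by fusion with simple currents. This action maps NS pairs to NS pairs, and $W_{J(s,\lambda)}\cong W_{s,\lambda}$.

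For the representation theory of $W$ we use the associated conformal nets, which we denote by the same letters. Xu \cite[Cor.~3.1]{Xu1} proved that $\SU(N)_{2N}$ and its commutant generate a subnet of finite index in $\SU(N)_N\times\SU(N)_N$. The latter has finite index in $U$, and hence so does $W\otimes L$. By \cite[Thm.~24 and \S3.5.1]{Lon}, $W$ is therefore completely rational, and by \cite{KLM} its representations form a unitary modular tensor category. We write $\langle\cdot,\cdot\rangle$ for the dimension of a space of intertwiners and $\chi_X=\operatorname{Tr}_Xq^{L_0-c/24}$.

\begin{defn}
The \emph{diagonal coset theory} has the space of states $\mathcal H_N=\bigoplus_XX\otimes\bar X$, where $X$ runs over the irreducible representations of $W$. We denote by $n_N(\Delta)$ the number of states with $L_0+\bar L_0\le\Delta$, and set
\be
Z_N(\beta)=\sum_X\chi_X^2\ ,\qquad \hat Z_N(\beta)=\sum_{s,\lambda}\chi_{W_{s,\lambda}}^2\ .
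\ee
\end{defn}
By \cite{LR}, $\mathcal H_N$ carries a local, unitary, bosonic CFT with a unique vacuum, and $Z_N$ is its partition function. The sum $\hat Z_N$ is the modular invariant that one obtains before identifying fields and resolving fixed points. The two are related as follows.

\begin{lem}\label{lem:ident}
Every irreducible $X$ occurs in some $W_{s,\lambda}$. Suppose that the vacuum occurs exactly $N$ times in $\bigoplus_{s,\lambda}W_{s,\lambda}$. If $(s,\lambda)$ lies in a free $\Z_N$ orbit, then $W_{s,\lambda}$ is zero or irreducible, and it has no constituent in common with any pair outside this orbit. Moreover
\be\label{eq:sandwich}
N^{-1}\hat Z_N\le Z_N\le\hat Z_N\ .
\ee
\end{lem}
We will verify the hypothesis for large $N$ in section~\ref{s:limit}.
\begin{proof}
We follow \cite[\S4.2]{Xu1} and \cite{Xu2}. The branching multiplicities of $W\otimes L\subset U$ intertwine the $S$ matrices of the modular categories. Since $W_{0,0}=W$, this gives $\sum_{s,\lambda}S_{0s}S_{0\lambda}\langle X,W_{s,\lambda}\rangle=S_{0X}>0$. The first claim and the upper bound in (\ref{eq:sandwich}) follow.

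Induction $\alpha$ from $W\otimes L$ to $U$ is a tensor functor with $\langle\alpha_{X\otimes\lambda},s\rangle=\langle X,W_{s,\lambda}\rangle$. In particular $X\mapsto\alpha_{X\otimes0}$ is fully faithful, and it maps $W_{s,\lambda}$ to a subobject of $s\,\alpha_{0\otimes\bar\lambda}$. Therefore
\be
\langle W_{s,\lambda},W_{s',\lambda'}\rangle\le\sum_{\lambda''}\langle\bar\lambda\lambda',\lambda''\rangle\langle W,W_{\bar ss',\lambda''}\rangle=\#\{k\in\Z_N:J^k(s,\lambda)=(s',\lambda')\}\ .
\ee
In the last step we used that the orbit of $(0,0)$ already accounts for all $N$ vacua. This proves the second claim. It also shows that for the matrix $m=(\langle W_{s,\lambda},X\rangle)$, the row sums of $mm^T$ are at most $N$. Hence $\|m\|^2\le N$, which gives the lower bound in (\ref{eq:sandwich}).
\end{proof}

\subsection{Branching functions}
Let $\chi^3_\lambda$ and $\chi^4_\lambda$ be the sum and the difference of $\chi_{W_{s,\lambda}}$ over the two NS modules, and let $\chi^2_\lambda$ be the sum over the two Ramond modules. The difference of the two Ramond terms vanishes because the adjoint representation has zero weights. Thus
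\be\label{eq:spin}
\hat Z_N=\frac12\sum_{\sigma=2}^4\sum_\lambda(\chi^\sigma_\lambda)^2\ ,\qquad|\chi^4_\lambda|\le\chi^3_\lambda\ .
\ee
Let $\theta_\sigma$ and $\eta$ be the Jacobi and Dedekind functions at $\tau=it$. For $z=(x,y)\in\T^2$, Kronecker's limit formula gives the Green function
\be\label{eq:green}
G_t(z):=\frac{tx^2}{2\pi}-\log\Big|\frac1\eta\,\theta_1\Big(\frac{y+itx}{2\pi}\Big)\Big|^2=\frac t\pi\sum_{(m,n)\ne0}\frac{e^{i(mx+ny)}}{m^2+t^2n^2}\ .
\ee
Replacing $\theta_1$ by $\theta_\sigma$ shifts the argument of $G_t$ by the half period $e_\sigma$, where $e_2=(0,\pi)$, $e_3=(\pi,\pi)$ and $e_4=(\pi,0)$. We define
\be
V^\sigma_t(z)=G_t(z)+2G_t(z-e_\sigma)\ ,\qquad H(z_1,\ldots,z_N)=\sum_{i<j}V^\sigma_t(z_i-z_j)\ ,
\ee
and, with $dz$ the Haar probability measure on $(\T^2)^N$, the measure
\be\label{eq:M}
M^\sigma_t=\frac{\sqrt N}{N!}\Big(\sqrt{2Kt}\;\theta_\sigma(0)^2\Big)^{N-1}e^{-H}dz\ .
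\ee
Let $\rho$ be the Weyl vector, and put $x^\lambda=-2\pi(\lambda+\rho)/K\in\T^N$. The following is a version of the gauged WZW formula for coset partition functions \cite{GawK} that keeps track of $\lambda$.

\begin{prop}\label{prop:gas}
Let $B\subset\T^N$ be a Borel set that is invariant under permutations and simultaneous translations. Let $\xi_1,\ldots,\xi_N$ be independent centered Gaussians of variance $\pi/(Kt)$. Then
\be\label{eq:gas}
M^\sigma_t(x\in B)=\sum_\lambda(\chi^\sigma_\lambda)^2\;\PP(x^\lambda+\xi\in B)\ .
\ee
\end{prop}
\begin{proof}
Let $\fh=\{x\in\R^N:\sum x_i=0\}$ and let $Q\subset\fh$ be the root lattice. For $x,y\in\fh$ put $\zeta_j=e^{iy_j-tx_j}$. Let $\Psi$ be the character of the fermions with spin structure $\sigma$, evaluated at $\zeta$ and multiplied by the affine Weyl denominator. The Weyl--Kac formula \cite[Ch.~12, 13]{Kac} gives
\be
\Psi=\sum_\lambda\chi^\sigma_\lambda\sum_{\gamma\in O_\lambda}\pm q^{|\gamma|^2/2K}\zeta^\gamma\ ,\qquad O_\lambda=S_N(\lambda+\rho)+KQ\ .
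\ee
The sets $O_\lambda$ are disjoint, and each consists of $N!$ cosets of $KQ$. Averaging over $y\in\fh/2\pi Q$ we obtain
\be\label{eq:parseval}
e^{-Kt|x|^2/2\pi}\langle|\Psi|^2\rangle_y=\sum_\lambda(\chi^\sigma_\lambda)^2\sum_{\gamma\in O_\lambda}e^{-Kt|x+2\pi\gamma/K|^2/2\pi}\ .
\ee
The right hand side of (\ref{eq:gas}) is therefore equal to
\be\label{eq:unfold}
\frac1{N!}\Big(\frac{Kt}{2\pi^2}\Big)^{(N-1)/2}\int_{\fh/2\pi Q}1_B\,e^{-Kt|x|^2/2\pi}\langle|\Psi|^2\rangle_y\,d^{N-1}x\ .
\ee
On the other hand, the product formulas give $|\Psi|=\theta_\sigma(0)^{N-1}\prod_{i<j}|\theta_1(u_i-u_j)\theta_\sigma(u_i-u_j)^2/\eta^3|$ with $u=(y+itx)/2\pi$. Since $K|x|^2=3\sum_{i<j}(x_i-x_j)^2$, this means that $e^{-Kt|x|^2/2\pi}|\Psi|^2=\theta_\sigma(0)^{2N-2}e^{-H}$. The torus $\fh/2\pi Q$ has volume $(2\pi)^{N-1}\sqrt N$, and a function that is invariant under simultaneous translations has the same average over it as over $\T^N$. This gives (\ref{eq:gas}).
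\end{proof}

Exchanging $x$ and $y$ maps $M^3_t$ to $M^3_{1/t}$ and $M^2_t$ to $M^4_{1/t}$. In particular
\be\label{eq:modular}
\hat Z_N(\beta)=\hat Z_N(4\pi^2/\beta)\ .
\ee

\section{Minimizers of the Energy}\label{s:energy}
\subsection{Strips}
The probability measures on $\T^2$ form a compact space with respect to the Wasserstein distance $d(\mu,\mu')=\sup_g\int g\,d(\mu-\mu')$, where $g$ runs over the $1$-Lipschitz functions. We define the \emph{energy}
\be
E^\sigma_t(\mu)=\frac\pi t\iint V^\sigma_t(z-z')\,d\mu(z)\,d\mu(z')\in(-\infty,\infty]\ .
\ee
It is lower semicontinuous in $(t,\mu)$. If it is finite, then $\mu$ lies in the Sobolev space $H^{-1}$, and
\be\label{eq:fourier}
E^\sigma_t(\mu)=\sum_{k=(m,n)\ne0}\frac{1+2e^{ik\cdot e_\sigma}}{m^2+t^2n^2}\,|\hat\mu(k)|^2\ .
\ee
The numerators are $3$ or $-1$, so the energy is indefinite. It governs the empirical measure $\mu_z=N^{-1}\sum_i\delta_{z_i}$ in the usual way:

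\begin{lem}\label{lem:ld}
For any closed set $\cF$ of probability measures,
\be
\limsup_{N\to\infty}\frac1c\log M^\sigma_t(\mu_z\in\cF)\le-\frac{3t}{2\pi}\inf_\cF E^\sigma_t\ .
\ee
\end{lem}
\begin{proof}
The prefactor in (\ref{eq:M}) is $e^{O(N\log N)}$. For any $R$ we have $2H\ge N^2\iint\min(V^\sigma_t,R)\,d\mu_z\,d\mu_z-NR$. The truncated double integrals are continuous in the measure and increase with $R$. By compactness their infima over $\cF$ converge to the infimum of the untruncated integral. Finally $N^2/c\to3$.
\end{proof}

\begin{defn}
For $a\in\T$, the \emph{strip} $\Sigma_a$ is the uniform probability measure on $\{|x-a|\le\pi/3\}\subset\T^2$. We denote by $\cS$ the set of strips, and by $\cS'$ its image under the exchange of $x$ and $y$.
\end{defn}

Let $\sigma\in\{3,4\}$. The average of $\frac\pi tV^\sigma_t$ over $y$ is $B(x)+2B(x-\pi)$, where $B(x)=\pi^2/3-\pi|x|+x^2/2$ for $|x|\le\pi$. This equals $3x^2/2-\pi|x|$ for $|x|\le\pi$ and gives
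\be
E^\sigma_t(\Sigma_a)=-\pi^2/9\ .
\ee
In lemma~\ref{lem:ld} this value corresponds to the vacuum contribution $e^{\beta c/12}$. The potential $\Pi=V^\sigma_t*\Sigma_0$ is an even $C^1$ function of $x$ alone, whose second derivative is $0$, $3t/\pi$ and $-3t/\pi$ on the three thirds of $[0,\pi]$. Hence
\be\label{eq:potential}
\Pi\text{ is constant for }|x|\le\pi/3\text{, and strictly larger elsewhere.}
\ee
The number $t_H$ is the point below which a strip can lower its energy by becoming non-uniform in $y$. We only need stability above it:

\begin{lem}\label{lem:stable}
Let $t>t_H$. If $\mu\ne\Sigma_a$ has the same $x$-marginal as $\Sigma_a$, then $E^3_t(\mu)>-\pi^2/9$.
\end{lem}
\begin{proof}
Take $a=0$, put $w=\pi/3$, and assume that the energy is finite. The terms with $n=0$ in (\ref{eq:fourier}) sum to $-\pi^2/9$. For $n\ne0$ let $\mu_n$ be the $x$-marginal of $e^{-iny}\mu$, which is a complex measure on $[-w,w]$. With $k=t|n|$, the sum over $m$ is
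\be
\frac\pi{k\sinh k\pi}\iint\Big(\cosh k(\pi-|x-x'|)+2(-1)^n\cosh k(x-x')\Big)d\mu_n(x)\,d\bar\mu_n(x')\ .
\ee
Write $\mu_n$ as a linear combination of $\delta_w+\delta_{-w}$, $\delta_w-\delta_{-w}$, and a measure that annihilates $e^{kx}$ and $e^{-kx}$. These three are orthogonal for both kernels. The third only sees the first kernel, which is positive definite. On the other two the double integral takes the values
\be
4\cosh kw\,\big(\cosh2kw+2(-1)^n\cosh kw\big)\ ,\qquad4\sinh kw\,\big(\sinh2kw-2(-1)^n\sinh kw\big)\ .
\ee
Both are positive since $k>t_H$. As $\mu\ne\Sigma_0$, some $\mu_n$ is non-zero, and the claim follows.
\end{proof}

The main result of this section is global.

\begin{thm}\label{thm:energy}
For every probability measure $\mu$ on $\T^2$ we have $E^\sigma_1(\mu)\ge-\pi^2/9$. The set of minimizers is $\cS\cup\cS'$ for $\sigma=3$, $\cS$ for $\sigma=4$, and $\cS'$ for $\sigma=2$.
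\end{thm}

Let us explain the idea before giving the proof. We first bound the energy from below by a local functional of the attractive part of the potential, in a way that is exact for strips. A topological argument shows that this potential vanishes somewhere on every horizontal circle, or on every vertical circle. This selects one of the two families of strips, and reduces the theorem to a sharp inequality in one dimension.

\subsection{An inequality on the circle}
Define
\be
h(f)=\begin{cases}(1+f^2)/2&|f|\le1\\|f|&|f|\ge1\end{cases}\ ,\qquad A(f)=3-h'(f)^2=2+(1-f^2)_+\ .
\ee
Since $\int_0^1\sqrt{A/2}\,df=\frac12+\frac3{2\sqrt2}\arcsin\frac1{\sqrt3}=1.152\ldots$, there is $\vartheta_0\in(0,1)$ such that the odd function $\Phi$ with $\Phi'=1+\vartheta_0(\sqrt{A/2}-1)$ has $\Phi(1)=1.15$. It is concave for $f\ge0$ and satisfies
\be\label{eq:Phi}
2\le2\Phi'^2\le A\ ,\qquad\Phi(f)\ge1.15f\quad(0\le f\le1)\ ,\qquad\Phi(f)=f+0.15\quad(f\ge1)\ .
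\ee
Angle brackets with a single entry denote averages.

\begin{lem}\label{lem:circle}
Let $f\in H^1(\R/12\Z)$ be real and vanish at some point, and let $m=\langle\Phi(f)\rangle$. Then
\be\label{eq:circle}
\big\langle A(f)f'^2-2h(f)\big\rangle+\frac{\pi^2}{18}m^2\ge-\frac43\ .
\ee
Up to translation there is at most one $f$ for which equality holds, and it has $m=0$.
\end{lem}
\begin{proof}
For $f=0$ the inequality is strict, so assume that the range of $f$ is a proper interval. It contains $0$. As a function of $\Phi$, $2h$ is convex with slopes in $[-2,2]$, and it is strictly convex near $0$. Let $\ell+2\nu\Phi$ be its chord over the range of $f$. Then $\ell\ge1$ and $|\nu|<1$, and replacing $f$ by $-f$ we may assume $\nu\ge0$. The function
\be
Y=\ell+2\nu\Phi-2h
\ee
is positive exactly in the interior of the range. As in \cite{Mod} we use $Af'^2+Y\ge2\sqrt{AY}\,|f'|$, together with the fact that $f$ traverses its range at least twice. With $\kappa=18/\pi^2=1.8237\ldots$ we also have $m^2/\kappa-2\nu m\ge-\kappa\nu^2$. The difference of the two sides of (\ref{eq:circle}) is therefore at least
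\be
\Gamma:=\frac13\int_\R\sqrt{AY_+}\,df-\ell+\frac43-\kappa\nu^2\ .
\ee
We claim that $\Gamma>0$ unless $(\ell,\nu)=(4,0)$, where $\Gamma\ge0$.

\emph{First let $\nu\le0.19$ and $\ell\ge2.5+2.3\nu$.} Define $u_\pm\ge1/2$ by $2u_\pm^2=Y(\pm1)=\ell-2\pm2.3\nu$. The regions $\pm f\ge1$ contribute $\frac43u_\pm^3/(1\mp\nu)$ to the integral. For $|f|\le1$ put $\vartheta_\pm=(1\pm\Phi/1.15)/2$. Then
\be
A=(1-f^2)+2\vartheta_++2\vartheta_-\ ,\qquad Y=(1-f^2)+2\vartheta_+u_+^2+2\vartheta_-u_-^2\ .
\ee
By Cauchy--Schwarz $\sqrt{AY}\ge(1-f^2)+2\vartheta_+u_++2\vartheta_-u_-$, so this region contributes at least $\frac43+2u_++2u_-$. Using $\ell=2+u_+^2+u_-^2$ we get
\be
\Gamma\ge\frac19\sum_\pm(u_\pm-1)^2(4u_\pm-1)+\frac49\,\frac{\nu(u_+^3-u_-^3)+\nu^2(u_+^3+u_-^3)}{1-\nu^2}-\kappa\nu^2\ .
\ee
Let $s=(u_+^2+u_-^2)^{1/2}$. We have $u_+^3-u_-^3\ge s(u_+^2-u_-^2)=2.3s\nu$ and $u_+^3+u_-^3\ge s^3/\sqrt2$. We also have $4u_\pm-1\ge1$ and $\sum_\pm(u_\pm-1)^2\ge(\sqrt2-s)^2$. Hence
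\be
\Gamma\ge\frac19(\sqrt2-s)^2+\nu^2\varphi(s)\ ,\qquad\varphi(s)=\frac49\Big(2.3s+\frac{s^3}{\sqrt2}\Big)-\kappa\ .
\ee
The function $\varphi$ is convex, with $\varphi(1)=-0.4872\ldots$ and $\varphi'(1)=1.9650\ldots$, so its tangent at $1$ vanishes before $5/4$. For $s\ge5/4$ we thus have $\varphi>0$, and $\Gamma>0$ unless $s=\sqrt2$ and $\nu=0$, that is $(\ell,\nu)=(4,0)$. For $s<5/4$ we have $\varphi(s)\ge-2(\frac54-s)$ and $(\sqrt2-s)^2\ge4(\sqrt2-\frac54)(\frac54-s)$. This gives $\Gamma\ge(0.0729-0.0722)(\frac54-s)>0$.

\emph{In all other cases} a cruder bound is enough. Substitute $\Phi(f)=1.3v$. By (\ref{eq:Phi}) we have $\sqrt A\,df\ge1.3\sqrt2\,dv$ and
\be
2h(f)-1\le1.3\,(2h(v)-1)\ .
\ee
For $|f|\le1$ the latter follows from $1.15^2>1.3$, and for $|f|\ge1$ from $h(v)\ge|v|$. Define $\varrho\ge\nu$ by $\varrho^2=\nu^2+(\ell-1)/1.3$. Then $Y\ge1.3(\varrho^2-Y_0(v))$, where $Y_0(v)$ equals $(v-\nu)^2$ on $[-1,1]$ and is continued by its tangents outside. The integral of $(\varrho^2-Y_0)_+^{1/2}$ over $\pm(v-\nu)\ge0$ is $\varrho^2F(\varrho/(1\mp\nu))$. Here $F(x)=\pi/4$ for $x\le1$, and for $x\ge1$
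\be
F(x)=\int_0^{1/x}\sqrt{1-s^2}\,ds+\frac x3(1-x^{-2})^{3/2}\ ,\qquad F'(x)=\frac13(1-x^{-2})^{3/2}\ .
\ee
With $k=\sqrt2\cdot1.3^{3/2}/3=0.69872\ldots$ and $\kappa-1.3<0.524$ we obtain
\be
\Gamma\ge\frac13-0.524\nu^2-1.3\varrho^2+k\varrho^2\Big(F\Big(\frac\varrho{1-\nu}\Big)+F\Big(\frac\varrho{1+\nu}\Big)\Big)\ .
\ee
The function $F$ is convex. It is bounded below by $\pi/4$, and by its tangent at $x=2$, which is $\frac\pi{12}+\frac{\sqrt3}8(1+x)$. Using $\pi/4$ for the second $F$ and either bound for the first gives
\begin{align}
\Gamma&\ge\tfrac13-0.524\nu^2-0.2025\varrho^2\ ,\label{eq:crude1}\\
\Gamma&\ge\tfrac13-0.524\nu^2+\varrho^2\Big(\frac{0.151\varrho}{1-\nu}-0.418\Big)\ .\label{eq:crude2}
\end{align}
There are four cases left.
\begin{enumerate}
\item If $\nu\le0.19$ and $\ell\le2.5+2.3\nu$, then $\varrho^2\le1.5261$, and (\ref{eq:crude1}) gives $\Gamma>0.005$.
\item If $0.19\le\nu\le0.75$, minimizing (\ref{eq:crude2}) over $\varrho$ gives $\Gamma\ge\frac13-0.524\nu^2-0.475(1-\nu)^2$. This is concave in $\nu$ and exceeds $0.002$ at both endpoints.
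\item If $0.75\le\nu\le0.82$, then $\varrho/(1-\nu)\ge3$, and (\ref{eq:crude2}) gives $\Gamma\ge\frac13-0.489\nu^2>0$.
\item If $\nu\ge0.82$, then $\varrho/(1-\nu)\ge4.5$, and (\ref{eq:crude2}) gives $\Gamma\ge\frac13-0.263\nu^2>0$.
\end{enumerate}

This proves the claim and (\ref{eq:circle}). In the case of equality we have $(\ell,\nu)=(4,0)$ and $m=\kappa\nu=0$. The range of $f$ is then $[-2,2]$, and $f$ traverses it monotonically once in each direction, with speed $\sqrt{Y/A}=\min(1,\sqrt{2-|f|})$. Each traversal takes time $6$, so $f$ is determined up to translation.
\end{proof}

\subsection{Reduction to the circle}
\begin{proof}[Proof of theorem~\ref{thm:energy}]
The case $\sigma=2$ follows from $\sigma=4$ by exchanging $x$ and $y$. Let $\sigma\in\{3,4\}$, and let $\mu$ have finite energy. Call a function even or odd according to its sign under translation by $e_\sigma$. Write $\mu-1=-\nabla^2(\psi+\phi)$, where $\psi\in H^1$ is even with mean zero and $\phi\in H^1$ is odd. Then (\ref{eq:fourier}) reads $E^\sigma_1(\mu)=\langle3|\nabla\psi|^2-|\nabla\phi|^2\rangle$. For any even $v\in H^1$ we have $\int v\,d\mu=\langle v+\nabla v\cdot\nabla\psi\rangle$ and $\int\phi\,d\mu=\langle|\nabla\phi|^2\rangle$, where the integrals denote the pairing of $H^1$ with $H^{-1}$. It follows that
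\be\label{eq:square}
E^\sigma_1(\mu)=\Big\langle|\nabla\phi|^2-\frac13|\nabla v|^2-2v\Big\rangle+\frac13\big\langle|\nabla(v-3\psi)|^2\big\rangle+2\int(v-\phi)\,d\mu\ .
\ee
Write $\phi=\frac{\pi^2}{12}f$ and choose $v=\frac{\pi^2}{12}h(f)$. Then $v$ is even and $v\ge\phi$, so the last two terms of (\ref{eq:square}) are non-negative. After rescaling both coordinates to period $12$ we obtain
\be\label{eq:local}
E^\sigma_1(\mu)\ge\frac{\pi^2}{12}\Big\langle A(f)f_x^2-2h(f)+A(f)f_y^2\Big\rangle\ .
\ee

Almost every horizontal or vertical slice of $f$ lies in $H^1$, and so is continuous. We claim that we may assume that almost every slice $f(\cdot,y)$ has a zero. For $\sigma=4$ this is clear, since $f(x+6,y)=-f(x,y)$. For $\sigma=3$, suppose that the slices have no zero for a set of $y$ of positive measure. Since $f(x+6,y+6)=-f(x,y)$, there is then a set of positive measure of positive slices, and also one of negative slices. Almost every slice $f(x,\cdot)$ therefore changes sign. Exchanging $x$ and $y$, which is a symmetry of $E^3_1$, proves the claim.

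Let $m(y)$ be the average of $\Phi(f)$ over $x$. It has mean zero because $\Phi(f)$ is odd. By (\ref{eq:Phi}), Cauchy--Schwarz and Wirtinger's inequality,
\be\label{eq:wirtinger}
\langle A(f)f_y^2\rangle\ge2\langle(\partial_y\Phi(f))^2\rangle\ge2\langle m'^2\rangle\ge\frac{\pi^2}{18}\langle m^2\rangle\ .
\ee
We insert this in (\ref{eq:local}) and apply lemma~\ref{lem:circle} to each slice. The result is $E^\sigma_1(\mu)\ge-\frac43\cdot\frac{\pi^2}{12}=-\frac{\pi^2}9$.

If equality holds, then $m=0$ by lemma~\ref{lem:circle}, and $f_y=0$ by equality in (\ref{eq:wirtinger}). Hence $f$ is determined up to translation. Equality in (\ref{eq:square}) gives $3\psi=v-\langle v\rangle$, so that $\mu$ is also determined up to translation. The strips attain the bound, and their horizontal slices have zeros. Thus $\mu$ is a strip.
\end{proof}

\section{Fluctuations around a Strip}\label{s:fluct}
Lemma~\ref{lem:ld} is only accurate up to $e^{o(c)}$. To count states of fixed dimension we need the contribution of the strips up to $1+o(1)$.

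\subsection{A Gaussian bound}
For non-zero complex numbers $\zeta_1,\ldots,\zeta_N$ define
\be
p_n=\sum_j\zeta_j^n\quad(n\in\Z)\ ,\qquad a_n^\pm=\frac{p_n\pm\overline{p_{-n}}}{\sqrt{2n}}\quad(n\ge1)\ .
\ee
Let $\nu$ be a non-zero finite rotation invariant measure on the annulus $\Lambda^{-1}\le|\zeta|^2\le\Lambda$. For $k\in\Z$ put $h_k=\int|\zeta|^{2k}d\nu$ and $\omega_k=h_{k+1}/h_k$. The $\omega_k$ lie in $[\Lambda^{-1},\Lambda]$, and they are non-decreasing by Cauchy--Schwarz.

\begin{lem}\label{lem:gauss}
Let the $\zeta_j$ have a law proportional to $\prod_{i<j}|\zeta_i-\zeta_j|^2\prod_jd\nu(\zeta_j)$. For complex numbers $\alpha_n^\pm$, almost all of them zero,
\be\label{eq:gauss}
\E\exp\Big(2\re\sum_{n,\pm}\alpha_n^\pm a_n^\pm\Big)\le\exp\Big(\sum_{n,\pm}(\Lambda^n\pm1)|\alpha_n^\pm|^2\Big)\ .
\ee
Suppose that $\nu$ depends on $N$ with $\Lambda$ fixed, and that $\omega_{N+k}\to R$ and $\omega_k\to R^{-1}$ for each fixed $k$. Then the $a_n^\pm$ converge in law to independent circular complex Gaussians with $\E|a_n^\pm|^2=R^n\pm1$.
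\end{lem}
Central limit theorems of this kind are well known \cite{RV}, and the use of Schur functions follows \cite{BD}. What we need in addition is the bound (\ref{eq:gauss}) at finite $N$.

\begin{proof}
For an interval of integers $I=[a,b]$, let $\E_I$ refer to $|I|$ points with law proportional to $|\det(\zeta_j^k)_{k\in I}|^2\prod d\nu$. Thus $\E=\E_{[0,N-1]}$. For a Laurent polynomial $T=\sum_{n\ne0}\tau_n\zeta^n$, Andr\'eief's identity gives
\be\label{eq:gram}
D_I:=\E_I\big|e^{\sum\tau_np_n}\big|^2=\det\Big(\int\zeta^j\bar\zeta^k|e^T|^2d\nu\Big)_{j,k\in I}\Big/\prod_{k\in I}h_k\ .
\ee
Let $s_{[\lambda,\mu]}(\zeta)$ be the irreducible character of $\mathrm{GL}(|I|)$ with boxes $\lambda$ and antiboxes $\mu$. By Weyl's formula these characters are orthogonal under $\E_I$, with squared norms $\Omega^+_\lambda\Omega^-_\mu$, where
\be
\Omega^+_\lambda=\prod_{(i,j)\in\lambda}\omega_{b+j-i}\le\Lambda^{|\lambda|}\ ,\qquad\Omega^-_\mu=\prod_{(i,j)\in\mu}\omega_{a-1+i-j}^{-1}\le\Lambda^{|\mu|}\ .
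\ee
Let $s^\pm_\lambda$ be the value of the Schur function at the power sums $n\tau_{\pm n}$. By the Cauchy identity,
\be\label{eq:cauchy}
1\le S^\pm:=\sum_\lambda|s^\pm_\lambda|^2\,\Omega^\pm_\lambda\le\exp\sum_{n\ge1}n\Lambda^n|\tau_{\pm n}|^2\ .
\ee
Note that $S^+$ depends only on $b$, and $S^-$ only on $a$. If $T$ contains only positive or only negative powers, the Cauchy identity also shows that $D_I\le S^\pm$. By Cauchy--Schwarz, the entire functions $\E_I\exp\sum(\tau_np_n+\tau'_n\bar p_n)$ of finitely many variables $\tau_n,\tau'_n$ are therefore locally bounded, uniformly in $I$ and $\nu$. By Vitali's theorem they converge as soon as their Taylor coefficients do.

To find these coefficients we use Koike's formula \cite{Koi}, $s_\lambda(\zeta)s_\mu(\zeta^{-1})=\sum_\gamma s_{[\lambda/\gamma,\mu/\gamma]}(\zeta)$, which holds when $\lambda$ and $\mu$ together have at most $|I|$ rows. Combined with the Cauchy identity it gives
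\be
e^{\sum\tau_np_n}=e^{\sum_{n\ge1}n\tau_n\tau_{-n}}\sum_{\lambda,\mu}s^+_\lambda s^-_\mu\,s_{[\lambda,\mu]}(\zeta)
\ee
up to degree $|I|$, where $\tau_n$ has degree $|n|$. Suppose that $|I|\to\infty$, and that the $\omega_k$ at each fixed distance from either end of $I$ converge. Then we conclude that
\be\label{eq:szego}
D_I\to\exp\Big(2\re\sum_{n\ge1}n\tau_n\tau_{-n}\Big)\lim S^+\,\lim S^-\ .
\ee
Now choose $\tau_n=(\alpha_n^++\alpha_n^-)/\sqrt{2n}$ and $\bar\tau_{-n}=(\alpha_n^+-\alpha_n^-)/\sqrt{2n}$, so that $D_{[0,N-1]}$ is the left hand side of (\ref{eq:gauss}). Under the hypothesis of the second claim, (\ref{eq:szego}) equals $\exp\sum(R^n\pm1)|\alpha_n^\pm|^2$, which proves that claim.

For the first claim, Koteljanskii's inequality for principal minors of a positive matrix \cite[\S7.8]{HJ}, applied to (\ref{eq:gram}), gives
\be
D_{[a,b]}\le\frac{D_{[a',b]}\,D_{[a,b']}}{D_{[a',b']}}\qquad(a'\le a\le b\le b')\ .
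\ee
Let $a'\to-\infty$ and $b'\to\infty$ with $\nu$ fixed. Since $\omega_k$ is monotone and bounded, (\ref{eq:szego}) applies to all three determinants. The factors belonging to $a'$ and $b'$ cancel, and we are left with $D_{[a,b]}\le\exp(2\re\sum n\tau_n\tau_{-n})S^+S^-$. Together with (\ref{eq:cauchy}) this is (\ref{eq:gauss}).
\end{proof}

\subsection{The contribution of the strips}
Define
\be\label{eq:Z}
P(s)=(1-s)(1+s)^3(1-2s-2s^3+s^4)\ ,\qquad\cZ(r)=\prod_{n\ge1}\frac1{(1+r^{6n-3})^4\,P\big(-(-r)^n\big)}\ .
\ee
The quartic factor of $P$ vanishes when $s+s^{-1}=1\pm\sqrt3$. The only zero of $P$ in the open unit disc is thus the simple zero $r_H=e^{-\beta_H/6}$.

For $\epsilon>0$, let $\cK$ be the set of configurations for which the $x_i$ have real lifts, with mean $\bar x$, such that $|x_i-\bar x|\le\pi/3+2\epsilon$ for all $i$.

\begin{prop}\label{prop:strip}
Let $t$ range over a compact subset of $(t_H,\infty)$. There are $\epsilon,\delta_0>0$ such that for each such $t$
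\be\label{eq:confined}
\frac{M^3_t(\cK)}{Ne^{\beta c/12}}\to\cZ(r)\ ,\qquad\frac{M^4_t(\cK)}{Ne^{\beta c/12}}\to\cZ(-r)\ ,
\ee
and, for $\sigma\in\{3,4\}$,
\be\label{eq:outliers}
M^\sigma_t\big(d(\mu_z,\cS)\le\delta_0\big)\le(1+o(1))\,M^\sigma_t(\cK)\ .
\ee
\end{prop}
The product (\ref{eq:Z}) arises from Gaussian integrals over the traces $p_n$, as it does for free gauge theories \cite{Sun,AMMPV}. The new feature is that the eigenvalues fill an annulus rather than a circle.

\begin{proof}
Take $\epsilon<\pi/18$. We start from (\ref{eq:unfold}). The set $\cK\subset\fh/2\pi Q$ consists of $N$ disjoint translates, under the center of $\SU(N)$, of the set $\{x\in\fh:|x_i|\le\pi/3+2\epsilon\}$, and all of them contribute equally. Put $D=\prod_{i<j}(\zeta_i-\zeta_j)(\zeta_i\zeta_j)^{-1/2}$. Let $\PP$ be the probability measure on $(\R\times\T)^N$ with density proportional to $|D|^2e^{-Kt|x|^2/2\pi}$. Under $\PP$, the mean $\bar x$ is independent of the $x_i-\bar x$ and the $y_i$. As in (\ref{eq:parseval}), $x$ has the law of a random permutation of $-2\pi\rho/K+\xi$. The same computation shows that the integral in (\ref{eq:unfold}), with its prefactor, equals $e^{2\pi t|\rho|^2/K}=e^{\beta c/12}$ if we replace $\Psi$ by $D$ and integrate over all of $\fh$. Therefore
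\be\label{eq:expect}
M^\sigma_t(\cK)=Ne^{\beta c/12}\,\E[1_\cK\,\Xi]\ ,\qquad\Xi=|\Psi/D|^2\ ,
\ee
where on $(\R\times\T)^N$ the set $\cK$ is defined using the $x_i$ themselves as lifts.

Let $\cB$ be the event that all $|x_i|\le\pi/3+3\epsilon$. It contains $\cK'=\cK\cap\{|\bar x|\le\epsilon\}$. Since $|2\pi\rho_i/K|<\pi/3$, we have $\PP(\cK')\to1$. The function $1_\cK\Xi$ is independent of $\bar x$, so
\be
\E[1_\cK\,\Xi]=(1+o(1))\,\E[1_{\cK'}\,\Xi\mid\cB]\ .
\ee
Conditioned on $\cB$, the $\zeta_j$ are as in lemma~\ref{lem:gauss}, with
\be
\Lambda=e^{2t(\pi/3+3\epsilon)}<r^{-3}\ ,\qquad h_k=\int_{|x|\le\pi/3+3\epsilon}e^{-t(2k-N+1)x-Ktx^2/2\pi}dx\ .
\ee
For $k=N+O(1)$ and $k=O(1)$ this integral concentrates at $x=-\pi/3$ and $x=\pi/3$ respectively. The second part of the lemma thus applies with $R=e^{2\pi t/3}=r^{-2}$.

Next we express $\Xi$ through the traces. For $\sigma=3$, the ratio $\Psi/D$ is the product of $(1-q^m\zeta^\gamma)(1+q^{m-1/2}\zeta^\gamma)^2$ over $m\ge1$ and over the weights $\gamma$ of the adjoint representation. For $\sigma=4$ the sign of $q^{m-1/2}$ is reversed. We have $\sum_\gamma\zeta^{n\gamma}=p_np_{-n}-1$ and $2\re p_np_{-n}=n(|a_n^+|^2-|a_n^-|^2)$. On $\cB$ we may expand the logarithm and obtain
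\be
\Xi=\exp\sum_{n\ge1}g_n\Big(|a_n^+|^2-|a_n^-|^2-\frac2n\Big)\ ,\qquad g_n=\frac{2s_n^3-s_n^6}{1-s_n^6}\ ,
\ee
where $s_n=-(-r)^n$ for $\sigma=3$ and $s_n=-r^n$ for $\sigma=4$. Since $R^n=s_n^{-2}$,
\be\label{eq:factors}
1-g_n(R^n+1)=\frac{1-2s_n-2s_n^3+s_n^4}{1-s_n^6}\ ,\qquad1+g_n(R^n-1)=\frac{(1-s_n)(1+s_n)^3}{1-s_n^6}\ .
\ee
Both are positive because $-1<s_n<r_H$. Moreover $g_n\Lambda^n$ decays geometrically. We can therefore choose $\epsilon$ so small that $(1+\epsilon)(\pm g_n)(\Lambda^n\pm1)<1$ for all $n$, both signs, and all $t$ under consideration. Integrating (\ref{eq:gauss}) against Gaussian measures in the $\alpha_n^\pm$, and dropping the negative terms in the exponent of $\Xi$, gives
\be
\E[\Xi^{1+\epsilon}\mid\cB]\le C\prod_{n,\pm}\big(1-(1+\epsilon)(\pm g_n)_+(\Lambda^n\pm1)\big)^{-1}<\infty\ ,
\ee
uniformly in $N$. So $\Xi$ is uniformly integrable. By (\ref{eq:gauss}) we also have $\E[|a_n^\pm|^2\mid\cB]\le\Lambda^n+1$, so the tail of the series in the exponent is small in probability, uniformly in $N$. It follows that $\E[1_{\cK'}\Xi\mid\cB]$ converges to the Gaussian expectation
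\be
\prod_{n\ge1}\frac{e^{-2g_n/n}}{\big(1-g_n(R^n+1)\big)\big(1+g_n(R^n-1)\big)}\ .
\ee
Here $\prod_ne^{-2g_n/n}=\prod_m(1-r^{6m})^{-2}(1\pm r^{6m-3})^{-4}$, with the upper sign for $\sigma=3$. By (\ref{eq:factors}) the product is $\cZ(\pm r)$, which proves (\ref{eq:confined}).

To prove (\ref{eq:outliers}), call $z_i$ an \emph{outlier} if $|x_i|>\pi/3+\epsilon$. By (\ref{eq:potential}), lower semicontinuity and compactness, there are $\varepsilon_1>0$ and $0<\delta_1\le\epsilon$, independent of $t$, such that
\be\label{eq:cost}
V^\sigma_t*\mu\ge\int\Pi\,d\mu+\varepsilon_1\quad\text{on }\{|x|\ge\pi/3+\epsilon\}\qquad\text{whenever }d(\mu,\Sigma_0)\le2\delta_1\ .
\ee
Let $\cA_k$ be the set of configurations with exactly $k$ outliers and $d(\mu_z,\Sigma_0)\le\delta_1-5k/N$. A configuration in $\cA_0$ has $|\bar x|\le\delta_1\le\epsilon$, so $\cA_0\subset\cK$. Now take a configuration in $\cA_k$ in which, say, $z_1$ is an outlier. The diameter of $\T^2$ is less than $5$, so moving $z_1$ to any point of the strip gives a configuration in $\cA_{k-1}$. For large $N$ we may apply (\ref{eq:cost}) to the empirical measure of $z_2,\ldots,z_N$. With Jensen's inequality this gives
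\be
e^{-H(z_1,\ldots,z_N)}\le e^{-(N-1)\varepsilon_1}\int e^{-H(z',z_2,\ldots,z_N)}d\Sigma_0(z')\ .
\ee
As $\Sigma_0$ has density $3$, we get $M^\sigma_t(\cA_k)\le3Ne^{-(N-1)\varepsilon_1}M^\sigma_t(\cA_{k-1})$. Hence $\sum_{k\ge1}M^\sigma_t(\cA_k)=o(M^\sigma_t(\cK))$.

A configuration with $d(\mu_z,\Sigma_0)\le2\delta_0$ has at most $2\delta_0N/\epsilon$ outliers. If $2\delta_0(1+5/\epsilon)\le\delta_1$, it therefore lies in some $\cA_k$. The event in (\ref{eq:outliers}) is covered by finitely many translates of $\{d(\mu_z,\Sigma_0)\le2\delta_0\}$, and $\cK$ is translation invariant. This proves (\ref{eq:outliers}).
\end{proof}

\section{The Limit of the Coset Theories}\label{s:limit}
We can now state our main result. With $\cZ$ as in (\ref{eq:Z}), define
\be
Z_\infty(\beta)=\frac{\cZ(r)+\cZ(-r)}2=\sum_{k\ge0}b_ke^{-\beta k/3}\ .
\ee
Expanding gives $b_0,\ldots,b_3=1,4,20,86$, in agreement with (\ref{eq:example}).

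\begin{thm}\label{thm:main}
The diagonal coset theories, of central charge $c=(N^2-1)/3$, have the following properties.
\begin{enumerate}
\item For $\beta>2\pi$ we have $e^{-\beta c/12}Z_N(\beta)\to Z_\infty(\beta)$, and for $\Delta\notin\frac13\Z$ we have $n_N(\Delta)\to\sum_{k\le3\Delta}b_k$. Moreover $b_k\sim C_0e^{\beta_Hk/3}$ as $k\to\infty$, with $C_0>0$.
\item For every $\beta>\beta_H$ there are $C,\epsilon>0$ such that $n_N(\Delta)\le Ce^{\beta\Delta}$ for all $N$ and all $0\le\Delta\le\epsilon c$.
\item For every $\epsilon\in(0,1)$ there are $C$ and $\beta_*<2\pi$ such that $n_N(\Delta)\le Ce^{\beta_*\Delta}$ for all $N$ and all $0\le\Delta\le(1-\epsilon)c/6$.
\item For every $\beta>0$ we have $\log Z_N(\beta)=\frac c{12}\max(\beta,4\pi^2/\beta)+O(\log N)$.
\end{enumerate}
\end{thm}

To prove this, we separate the representations that are close to the vacuum from all others. For a probability measure on $\T$, let $d_1$ be its Wasserstein distance from the set of $x$-marginals of strips. For $x\in\T^N$ we write $d_1(x)$ for this distance of the empirical measure, and for a measure $\mu$ on $\T^2$ we write $d_1(\mu)$ for that of its $x$-marginal. Fix $0<\delta<1/2$. We call a pair $(s,\lambda)$ \emph{near} if $s$ is NS and $d_1(x^\lambda)\le\delta$, and \emph{far} otherwise. Accordingly we split $\hat Z_N=\hat Z^{\rm near}_N+\hat Z^{\rm far}_N$. Then
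\be
\hat Z^{\rm near}_N\le Y^{\rm near}_N:=\sum_{d_1(x^\lambda)\le\delta}(\chi^3_\lambda)^2\ ,\qquad\hat Z^{\rm far}_N\le Y^{\rm far}_N:=\sum_{d_1(x^\lambda)>\delta}(\chi^3_\lambda)^2+\sum_\lambda(\chi^2_\lambda)^2\ .
\ee
Spectral flow rotates the unordered configuration $x^\lambda$ through an angle $2\pi/N$, so it preserves the near pairs. It acts freely on them. Indeed, the first Fourier coefficient vanishes for a configuration with a rotational symmetry, whereas it has modulus $3\sqrt3/2\pi>1/2$ for the marginal of a strip.

\begin{prop}\label{prop:nearfar}
\begin{enumerate}
\item Let $t>t_H$. For all sufficiently small $\delta$ we have $Y^{\rm near}_N\le(1+o(1))Ne^{\beta c/12}\cZ(r)$.
\item For every $\delta$ there is $t_1>1$ such that $Y^{\rm far}_N=O(Ne^{\pi c/6t})$ for each $t\in[1,t_1]$.
\end{enumerate}
\end{prop}
\begin{proof}
We have $|d_1(x^\lambda+\xi)-d_1(x^\lambda)|\le N^{-1}\sum|\xi_i|$, which tends to zero in probability. Proposition~\ref{prop:gas} thus gives
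\be
Y^{\rm near}_N\le(1+o(1))M^3_t\big(d_1(x)\le2\delta\big)\ ,\qquad Y^{\rm far}_N\le(1+o(1))M^3_t\big(d_1(x)\ge\delta/2\big)+M^2_t\big((\T^2)^N\big)\ .
\ee

For (1), take $\delta_0$ from proposition~\ref{prop:strip}. As $\delta\to0$, the compact sets $\cF_\delta=\{d(\mu,\cS)\ge\delta_0,\ d_1(\mu)\le2\delta\}$ decrease to a set on which $E^3_t>-\pi^2/9$, by lemma~\ref{lem:stable}. Hence $\inf_{\cF_\delta}E^3_t>-\pi^2/9$ for small $\delta$, and $\cF_\delta$ is negligible by lemma~\ref{lem:ld}. The remaining configurations are bounded by proposition~\ref{prop:strip}.

For (2), take the $\delta_0$ that belongs to the compact set $[0.9,1]$. Exchanging $x$ and $y$ and applying proposition~\ref{prop:strip} at $1/t$, we see that the configurations with $d(\mu_z,\cS')\le\delta_0$ contribute $O(Ne^{\pi c/6t})$ to both $M^3_t$ and $M^2_t$. The remaining ones have $\mu_z$ in the compact set $\{d(\mu,\cS')\ge\delta_0,\ d_1(\mu)\ge\delta/2\}$ for $\sigma=3$, and in $\{d(\mu,\cS')\ge\delta_0\}$ for $\sigma=2$. By theorem~\ref{thm:energy} the infimum of $E^\sigma_1$ over these sets exceeds $-\pi^2/9$. By lower semicontinuity, the infimum of $tE^\sigma_t$ then exceeds $-\pi^2/9t$ for $t$ close to $1$. Lemma~\ref{lem:ld} shows that they contribute $o(e^{\pi c/6t})$.
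\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Let $t>1$, and choose $\delta$ as in proposition~\ref{prop:nearfar}(1). By unitarity $e^{-\beta c/12}Y^{\rm far}_N$ is non-increasing in $\beta$. Applying proposition~\ref{prop:nearfar}(2) at $\min(t,t_1)$, we get
\be\label{eq:farzero}
e^{-\beta c/12}Y^{\rm far}_N\to0\ .
\ee
The total mass of $M^3_t$ is at most $Y^{\rm near}_N+Y^{\rm far}_N$. Comparing with (\ref{eq:confined}), the complement of $\cK$ has $M^3_t$-measure $o(Ne^{\beta c/12})$. The same holds for $M^4_t$, by proposition~\ref{prop:gas} and $|\chi^4_\lambda|\le\chi^3_\lambda$. Now (\ref{eq:spin}) and (\ref{eq:confined}) give
\be\label{eq:rawlimit}
N^{-1}e^{-\beta c/12}\hat Z_N(\beta)\to Z_\infty(\beta)\qquad(\beta>2\pi)\ .
\ee

Fix $\beta$ so large that $Z_\infty(\beta)<2$. For large $N$, the vacuum occurs fewer than $2N$ times in $\bigoplus W_{s,\lambda}$ by (\ref{eq:rawlimit}), and only in near pairs by (\ref{eq:farzero}). Near pairs lie in free orbits, so it occurs exactly $N$ times. Lemma~\ref{lem:ident} thus applies for all large $N$. It shows, for any $\delta$, that the irreducible representations occurring in near pairs contribute exactly $\hat Z^{\rm near}_N/N$ to $Z_N$, and that all others contribute at most $\hat Z^{\rm far}_N$.

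The convergence of $e^{-\beta c/12}Z_N$ in (1) now follows from (\ref{eq:farzero}) and (\ref{eq:rawlimit}). The convergence of $n_N$ follows from the continuity theorem for Laplace transforms. The only singularity of $\cZ$ in the disc $|r|<r_H^{1/2}$ is the simple pole at $r_H$, and $\cZ$ is positive on $(0,r_H)$. This gives the asymptotics of $b_k$.

For (2) and (3) we may assume that $N$ is large, since finitely many $N$ can be absorbed in $C$. Given $\beta'>\beta_H$, choose $\delta$ such that proposition~\ref{prop:nearfar}(1) holds at $\beta'$. We bound the number of near states by their partition function at $\beta'$, and the number of far states by theirs at $2\pi t$, where $1<t\le t_1$. This gives
\be\label{eq:count}
n_N(\Delta)\le Ce^{\beta'\Delta}+CN\exp\Big(2\pi t\Delta-\frac{\pi c}6\big(t-t^{-1}\big)\Big)\ .
\ee
The second term tends to zero if $\Delta$ is at most a small multiple of $c$, which proves (2). For (3) take $\beta'=5$. Using a fraction $\epsilon/2$ of the negative term in the exponent to absorb the factor $N$, and then $c\ge6\Delta/(1-\epsilon)$, the second term is at most
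\be
C\exp\Big(\Big(2\pi t-\frac{1-\epsilon/2}{1-\epsilon}\,\pi\big(t-t^{-1}\big)\Big)\Delta\Big)\ .
\ee
The coefficient of $\Delta$ equals $2\pi$ at $t=1$ and has negative derivative there. Choosing $t$ close to $1$ proves (3).

Finally, for $\beta\ge2\pi$ we have $e^{\beta c/12}\le\hat Z_N(\beta)\le CNe^{\beta c/12}$. The upper bound is (\ref{eq:rawlimit}) for $\beta>2\pi$ and proposition~\ref{prop:nearfar} for $\beta=2\pi$. Together with (\ref{eq:modular}) and (\ref{eq:sandwich}) this proves (4).
\end{proof}

We close by comparing with the symmetric orbifold. By (4), the two families have the same free energy at order $c$, so the free energy does not determine the growth of the light states. For the symmetric orbifold, the limit partition function diverges at the Hawking--Page temperature. Here it stays finite there, and by proposition~\ref{prop:nearfar}(1) the contribution of the near representations remains of the size of the vacuum throughout the range $\beta_H<\beta<2\pi$, where it no longer dominates. The low temperature phase can thus be superheated, as one expects of thermal AdS in a string theory whose Hagedorn temperature lies above the black hole threshold.

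\end{document}
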